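\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}
\title[CR Uniformization Theorem]{A Uniformization Theorem in a Complete
Strictly Pseudoconvex CR $(2n+1)$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32V05, 32V20; Secondary 53C25, 32Q30.}
\keywords{CR Yau uniformization conjecture, Sasakian manifold, Reeb flow,
Plurisubharmonic envelope, Heat deformation, Monge-Amp\`ere equation}

\begin{abstract}
Combining a heat flow estimate for plurisubharmonic envelopes with a Liouville
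theorem for the homogeneous complex Monge-Amp\`ere equation, we show that a
complete simply connected strictly pseudoconvex CR $(2n+1)$-manifold with
vanishing torsion and nonnegative pseudohermitian bisectional curvature is a
twisted product of a complete K\"ahler manifold with either a line or a compact
Sasakian manifold. Nothing is assumed about volume growth, curvature decay or
the Reeb orbits. Together with the recently announced K\"ahler uniformization
theorem, this settles the CR Yau uniformization conjecture in all dimensions: in
the noncompact case with positive curvature, the universal cover is CR
biholomorphic to the Heisenberg group and the fundamental group is trivial or
infinite cyclic.
\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{y} asked whether $\C^n$ is the only noncompact complex manifold of
dimension $n$ that carries a complete K\"ahler metric of positive holomorphic
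bisectional curvature. Work on this question began with the gap theorem of
Mok-Siu-Yau \cite{msy}, which was put in optimal form by Ni \cite{n}. Under
maximal volume growth, uniformization was proved by Chau-Tam \cite{ct} for
bounded curvature, and by Liu \cite{liu} and Lee-Tam \cite{lt} in general.
Datar-Pingali-Seshadri \cite{dps} treated surfaces of positive sectional
curvature. The full statement is the main result of a preprint of September
2026.

\begin{thmA}[OpenAI \cite{oai}]
A complete connected noncompact K\"ahler manifold of complex dimension $n$ with
positive holomorphic bisectional curvature is biholomorphic to $\C^n$.
\end{thmA}

The odd dimensional counterparts of K\"ahler manifolds are the strictly
pseudoconvex CR manifolds $(M,J,\theta)$ with vanishing torsion, that is, the
Sasakian manifolds. The compact ones with nonnegative bisectional curvature were
classified by He-Sun (\cite{hs1}, \cite{hs2}). In the noncompact case Chang-Fan
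\cite{cf} obtained the analogue of Ni's gap theorem. Chang-Han-Lin \cite{chl}
then took up the \emph{CR Yau uniformization conjecture} (see \cite[Conjecture
2]{chlw}): a complete noncompact Sasakian $(2n+1)$-manifold of positive
bisectional curvature is CR biholomorphic to the Heisenberg group
$\mathbf{H}_n=\C^n\times\R$. The maps in \cite{chlw} are built from basic CR
functions and a coordinate along the Reeb field $T$. Accordingly, a \emph{CR
biholomorphism} onto $\mathbf{H}_n$ will mean a diffeomorphism
$(z^1,\dots,z^n,t):M\to\C^n\times\R$ in which the $z^\alpha$ are $T$-invariant
CR functions and $Tt=1$. After the construction of CR functions of polynomial
growth in \cite{chll}, Chang-Han-Lin-Wu \cite{chlw} confirmed the conjecture for
$n=2$ under maximal volume growth. See also \cite{ctz} for steady solitons.

Theorem A does not apply to $M$ as it stands, because the space of Reeb orbits
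may be an orbifold or may fail to be Hausdorff. The weighted spheres show that
both things occur on simply connected manifolds of positive curvature. Our first
theorem says that, on the universal cover, they can only come from a compact
factor.

To state it, let $(N,\theta_N)$ be a Sasakian manifold or the line $(\R,dt)$,
and let $X$ be a K\"ahler manifold, possibly a point, with exact K\"ahler form
$d\alpha$. We write $N\ltimes X$ for the Sasakian manifold $N\times X$ with
contact form $\theta_N+\alpha$ and the product transverse K\"ahler structure.
For example, $\mathbf{H}_n=\R\ltimes\C^n$. An \emph{isomorphism} is a
diffeomorphism preserving $J$ and $\theta$.

\begin{thm}\label{t1}
Let $M$ be a complete strictly pseudoconvex CR $(2n+1)$-manifold with vanishing
torsion and nonnegative bisectional curvature.

(i) The universal cover of $M$ is isomorphic to $N\ltimes X$, where $X$ is a
complete simply connected K\"ahler manifold of nonnegative bisectional
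curvature, and $N$ is either $\R$ or a compact simply connected Sasakian
manifold of nonnegative bisectional curvature.

(ii) If $M$ is noncompact and the bisectional curvature is positive at one
point, then $M$ carries a closed $1$-form $\beta$ with $\beta(T)=1$, and the
universal cover is isomorphic to $\R\ltimes X$.
\end{thm}

Put $d^c=i(\bar\partial-\partial)$. For a strictly plurisubharmonic function
$\psi$ on $\C^n$ let
\[
\mathbf{H}_\psi=\{(z,w)\in\C^n\times\C:\ \mathrm{Im}\,w=\psi(z)\},\qquad
\theta_\psi=dt+d^c\psi,\quad t=\mathrm{Re}\,w .
\]
The Heisenberg group is the case $\psi=|z|^2$, and $(z,t)$ is a CR
biholomorphism from any $\mathbf{H}_\psi$ onto it.

\begin{thm}\label{t2}
Let $M$ be a complete noncompact strictly pseudoconvex CR $(2n+1)$-manifold with
vanishing torsion and positive bisectional curvature. Then there is a function
$\psi$ on $\C^n$, with $dd^c\psi$ a complete K\"ahler metric of positive
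bisectional curvature, such that $M$ is isomorphic to one of the following:

(i) $\mathbf{H}_\psi$;

(ii) the quotient of $\mathbf{H}_\psi$ by the group generated by
$(z,w)\mapsto(A(z),w+\ell)$, where $\ell>0$ and $A$ is a biholomorphism of
$\C^n$ with $A(0)=0$ and $\psi\circ A=\psi$.

In particular the universal cover of $M$ is CR biholomorphic to $\mathbf{H}_n$,
and $M$ is diffeomorphic to $\R^{2n+1}$ or to $\R^{2n}\times S^1$.
\end{thm}

Theorem \ref{t1} is independent of \cite{oai}. Theorem \ref{t2} uses the
statement of Theorem A, for smooth K\"ahler manifolds only. When the manifold $X$
in Theorem \ref{t1}(ii) has maximal volume growth, the assertion about the
universal cover already follows from Theorem \ref{t1} and \cite{liu}.

\begin{rem}
All the manifolds in (i) and (ii) satisfy the hypotheses of Theorem \ref{t2}, so
the list is exact. Let $dd^c\psi$ be Cao's $U(n)$-invariant steady soliton
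\cite{cao} and let $A$ be a generic diagonal unitary matrix. The quotient in (ii)
then has exactly one closed Reeb orbit. Thus the conjecture holds for the
universal cover, but not always for $M$ itself. Nor can one ask for a CR
equivalence with $\mathbf{H}_n$ that preserves the contact distribution, since a
small compactly supported perturbation of $\psi$ keeps the curvature positive
and makes $\mathbf{H}_\psi$ nonspherical.
\end{rem}

We now describe the argument. The difficult case is when the closure of the Reeb
flow is a torus. Put $\omega=d\theta$. For every $R$ we construct, as an
envelope, a compactly supported basic function $\varphi_R$ such that
$\sigma_R=\omega+\ddb\varphi_R$ satisfies
\[
0\le\sigma_R\le C(n)\,\omega\ \text{ on }M,\qquad
\sigma_R^n=0\ \text{ on a ball of radius }R/2 .
\]
The upper bound comes from comparing the envelope with its own heat deformation.
As $R\to\infty$ we obtain a bounded degenerate form $\sigma$. Its heat
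deformation $\tau$ is smooth and differs from $\sigma$ by $\ddb$ of a bounded
function. Unless the form $\beta$ of Theorem \ref{t1}(ii) exists already,
$\tau=d\beta$ for a $1$-form $\beta$ with $\beta(T)=1$. An $L^2$ argument shows
that $\tau$ cannot be positive definite. By the strong maximum principle its
null space is parallel. If the curvature is positive, this forces $d\beta=0$.

Several ingredients are borrowed. The heat deformation of plurisubharmonic
functions, with its parallel null space, is due to Ni-Tam \cite{nt2} and rests
on Hamilton's strong maximum principle \cite{h}. Estimating an envelope by
comparison with its translates or regularizations goes back to Bedford-Taylor
\cite{bt} and Berman-Demailly \cite{bd}. For $\sigma=0$, Theorem \ref{liou} below
corresponds to the known fact that a bounded plurisubharmonic function on a
complete K\"ahler manifold of nonnegative Ricci curvature has degenerate Levi
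form (see \cite{nt1}).

Section 2 fixes the notation and collects some facts about the Reeb flow. The
envelopes are constructed in section 3, and the Liouville theorem is proved in
section 4. Section 5 contains the proofs of Theorems \ref{t1} and \ref{t2}. A
splitting lemma of de Rham type is deferred to Appendix A.

\section{Preliminary}

We refer to \cite{bg} for background. Throughout, $(M,J,\theta)$ is a connected
strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion, $n\geq1$. We
write $\xi=\ker\theta$, $\omega=d\theta$ and $d\mu=\theta\wedge\omega^n$. The
Webster metric $g=\omega(\cdot,J\cdot)+\theta^2$ is assumed complete. The Reeb
field $T$ is Killing, hence complete, and its flow preserves $J$.

A form is \emph{basic} if it is annihilated by $\iota_T$ and $\mathcal L_T$. On
a flow box of $T$, the basic forms are the forms on the local leaf space, and
$(J,\omega)$ is a K\"ahler structure there. The Tanaka-Webster connection
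$\nabla$ is the pull-back of its Levi-Civita connection on $\xi$, extended by
$\nabla T=0$. The torsion tensor of $\nabla$ is $\omega\otimes T$, and the
pseudohermitian curvature is the curvature of the local leaf spaces. The
bisectional curvature is nonnegative (positive) if
$R(Z,\bar Z,W,\bar W)\ge0$ ($>0$) for all nonzero $Z,W\in T_{1,0}$.

On basic forms we write $\partial,\bar\partial$ for $\partial_b,\bar\partial_b$,
and $\Lambda$ denotes the trace with respect to $\omega$. Put
$L=\frac12\Delta_g$. For a basic function $u$,
\[
Lu=\tfrac12\Delta_bu=\Lambda(\ddb u).
\]
If $\gamma$ is a compactly supported basic $(2n-1)$-form, then
$\omega\wedge\gamma=0$ by degree, and therefore
\begin{equation}\label{stokes}
\int_M\theta\wedge d\gamma=0 .
\end{equation}
So basic forms can be integrated by parts as on a K\"ahler manifold.

\begin{lem}\label{dich}
(i) If there is a smooth function $t$ with $Tt=1$, then $M$ is isomorphic to
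$\R\ltimes X$, where $X=\{t=0\}$ is a complete noncompact K\"ahler manifold.

(ii) Otherwise the closure $G$ of the Reeb flow in the isometry group of $g$ is
a compact torus.
\end{lem}

\begin{proof}
(i) The flow identifies $M$ with $\R\times X$, and $\alpha=\theta-dt$ is basic.
The projection to $X$ is a Riemannian submersion, so $X$ is complete. It is
noncompact because its K\"ahler form $d\alpha$ is exact.

(ii) The isometry group is a Lie group acting properly on $M$. A one-parameter
subgroup either has compact closure or is a closed copy of $\R$. In the latter
case the flow is proper, hence free. Then $M$ is a principal $\R$-bundle, and a
trivialization provides $t$.
\end{proof}

From here to the end of section 4 we assume:
\begin{equation}\label{star}
\begin{array}{c}
M\text{ is noncompact, its bisectional curvature is nonnegative,}\\
\text{and the closure $G$ of the Reeb flow is a torus.}
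\end{array}
\end{equation}
The group $G$ preserves $J$ and $\theta$, and basic objects are $G$-invariant.
Fix $o\in M$ and put $\rho=d_g(\cdot,G\cdot o)$. This function is basic, proper,
unbounded and $1$-Lipschitz. We use the cut-off functions
$\eta_R=\max\{0,\min\{1,2-\rho/R\}\}$.

\begin{lem}\label{comp}
Let $S\subset M$ be closed, nonempty and $G$-invariant, and let
$\delta=d_g(\cdot,S)$. Then $L\delta\le n/\delta$ on $M\setminus S$ in the sense
of distributions.
\end{lem}

\begin{proof}
Let $g_\varepsilon=\omega(\cdot,J\cdot)+\varepsilon^2\theta^2$. A
$g_\varepsilon$-geodesic realizing the distance to $S$ is orthogonal to $T$ at
its end point, hence everywhere, since $T$ is Killing. Thus $\delta$ is the
distance to $S$ for every $g_\varepsilon$. The Laplacian of $g_\varepsilon$ on
basic functions does not depend on $\varepsilon$. By O'Neill's formulas and
$\nabla\omega=0$, the Ricci curvature of $g_\varepsilon$ is at least
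$-\varepsilon^2/2$. Apply the Laplacian comparison theorem in dimension $2n+1$
and let $\varepsilon\to0$.
\end{proof}

In particular $g$ has Ricci curvature bounded below. We denote by $P_t=e^{tL}$
the heat semigroup. It commutes with $G$.

\begin{de}
A smooth real $1$-form $\beta$ is admissible if it is $G$-invariant,
$\beta(T)=1$, and the basic form $d\beta$ has type $(1,1)$.
\end{de}

For admissible $\beta$, let $Y(\beta)$ be $M\times\R$ with the following almost
complex structure. If $r$ is the coordinate on $\R$, the $(1,0)$-forms are
spanned by the local basic $(1,0)$-forms and $\zeta=dr+i\beta$. Since
$d\zeta=i\,d\beta$ has type $(1,1)$, this structure is integrable. The group $G$
and the translations in $r$ act holomorphically. For a basic function the two
meanings of $\ddb$ agree, and
\begin{equation}\label{hr}
\ddb h(r)=\tfrac12\bigl(h'(r)\,d\beta+h''(r)\,dr\wedge\beta\bigr).
\end{equation}

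Let $Y_0=Y(\theta)/\Z=M\times S^1$, with the Hermitian form
$\hat\omega=\omega+dr\wedge\theta$. A quasi-plurisubharmonic function $u$ on
$Y_0$ is \emph{$\hat\omega$-psh} if $\hat\omega+\ddb u\ge0$. For a basic function
this is equivalent to $\omega+\ddb u\ge0$, and we then call $u$
\emph{$\omega$-psh}.

\section{CR Heat Deformation and Envelope Estimates}

If a basic function $u$ solves $\partial_tu=Lu$, then $k=\omega+\ddb u$ solves
the CR Lichnerowicz-Laplacian heat equation
\begin{equation}\label{lich}
\begin{gathered}
\partial_tk=Lk+Q(k),\\
Q(k)_{\alpha\bar\beta}=R_{\alpha\bar\beta\gamma\bar\mu}k_{\mu\bar\gamma}
-\tfrac12\bigl(R_{\alpha\bar\gamma}k_{\gamma\bar\beta}
+k_{\alpha\bar\gamma}R_{\gamma\bar\beta}\bigr).
\end{gathered}
\end{equation}
Here $L$ is half the rough Laplacian of the local leaf space. This is the local
K\"ahler computation, see \cite{nt2}. Let $\lambda_1\le\dots\le\lambda_n$ be the
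eigenvalues of a smooth basic solution $k$ of (\ref{lich}). In a unitary
eigenframe,
\[
\sum_{\alpha\le l}Q(k)_{\alpha\bar\alpha}
=\sum_{\alpha\le l<\gamma}R_{\alpha\bar\alpha\gamma\bar\gamma}
(\lambda_\gamma-\lambda_\alpha)\ge0 .
\]
Extending the eigenframe by radial parallel transport, we find
\begin{equation}\label{super}
(\partial_t-L)(\lambda_1+\dots+\lambda_l)\ge0,\qquad 1\le l\le n,
\end{equation}
in the barrier sense, and hence weakly. The next lemma is a version of the
theorem of Ni-Tam \cite{nt2} for the functions we need.

\begin{lem}\label{heat}
Let $\varphi\ge0$ be a bounded basic $\omega$-psh function with compact support.
Then $P_t\varphi$ is $\omega$-psh for all $t>0$.
\end{lem}

\begin{proof}
Suppose first that $\varphi$ is smooth. Put $u=P_t\varphi$ and $h=\ddb u$. Then
$\|Lu\|_{L^2}\le\|L\varphi\|_{L^2}$ and
$\|\nabla u\|_{L^2}\le\|\nabla\varphi\|_{L^2}$. For $n\ge2$ we have
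\[
n(n-1)\,h\wedge h\wedge\omega^{n-2}=\bigl((Lu)^2-|h|^2\bigr)\omega^n ,
\]
and so (\ref{stokes}) gives
\[
\int_M\eta_R^2|h|^2d\mu\le\int_M\eta_R^2(Lu)^2d\mu
+C\int_M\eta_R|\nabla\eta_R||\nabla u||h|\,d\mu .
\]
Hence $\|h\|_{L^2}$ is bounded uniformly in $t$. For $n=1$ this is clear, as
$|h|=|Lu|$. Let $v=\max\{0,-\lambda_1(\omega+h)\}$. Then $v\le|h|$, $v=0$ at
$t=0$, and $v$ is a weak subsolution of the heat equation by (\ref{super}).
Testing against $\eta_R^2v$,
\[
\int_M\eta_R^2v^2(\cdot,t)\,d\mu\le\frac{C}{R^2}\int_0^t\!\!\int_Mv^2d\mu\,ds .
\]
Letting $R\to\infty$ we obtain $v=0$.

In general, suppose that the support of $\varphi$ lies in $\{\rho<R\}$. By
B\l ocki-Ko\l odziej \cite[Theorem 2]{bk}, a bounded $\hat\omega$-psh function
is, on any relatively compact open set, the decreasing limit of smooth functions
$\varphi_j$ with $(1+\varepsilon_j)\hat\omega+\ddb\varphi_j\ge0$ and
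$\varepsilon_j\to0$. We apply this on $\{\rho<R+2\}\times S^1\subset Y_0$ and
average over $G\times S^1$, so that the $\varphi_j$ are basic. By Dini's theorem,
\[
c_j:=\max_{R\le\rho\le R+1}\varphi_j+1/j\longrightarrow0 .
\]
Take a regularized maximum of $\varphi_j-c_j$ and $0$ with regularization
parameter less than $1/(2j)$. It vanishes on $\{R\le\rho\le R+1\}$. Extend it by
zero and divide by $1+\varepsilon_j$. This gives smooth basic $\omega$-psh
functions with compact support which converge boundedly to
$\max\{\varphi,0\}=\varphi$. The lemma follows from the smooth case.
\end{proof}

The first key estimate is the following. The point is that the constant does not
depend on $R$.

\begin{prop}\label{env}
Assume (\ref{star}). There is a constant $C=C(n)$ with the following property.
For every $R>0$ there is a compactly supported basic function $\varphi_R\ge0$,
of class $W^{2,p}$ for all $p<\infty$, such that
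$\sigma_R=\omega+\ddb\varphi_R$ satisfies
\[
0\le\sigma_R\le C\omega\ \text{ on }M,\qquad
\sigma_R^n=0\ \text{ a.e. on }\{\rho<R/2\}.
\]
\end{prop}

\begin{proof}
Let $\delta_1$ and $\delta_2$ be the distances to $\{\rho\ge R\}$ and
$\{\rho\ge2R\}$. Put
\[
w=a\,\delta_1^2,\qquad a=4\cdot3^{2n+3},\qquad C_0=(2n+1)a .
\]
By Lemma \ref{comp}, $L(\delta_1-\varepsilon)_+^2\le2n+1$ on $M$ for every
$\varepsilon>0$. Hence $Lw\le C_0$ on $M$ in the sense of distributions. Since
$w$ is Lipschitz with compact support, it follows that
\begin{equation}\label{ptw}
P_tw\le w+C_0t .
\end{equation}

Let $\varphi=\varphi_R$ be the upper semicontinuous regularization of the
supremum of all $\hat\omega$-psh functions $u\le w$ on $Y_0$. As $w$ is
continuous, $\varphi$ is the largest such function. It is therefore invariant
under $G\times S^1$, so it is a basic $\omega$-psh function on $M$. Since $u=0$
is a competitor, $0\le\varphi\le w$. In particular $\varphi=0$ on
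$\{\rho\ge R\}$.

(i) \emph{The upper bound.} By Lemma \ref{heat} and (\ref{ptw}), the function
$P_t\varphi-C_0t$ is $\omega$-psh and lies below $w$. Consequently
\[
P_t\varphi-\varphi\le C_0t .
\]
Dividing by $t$ and letting $t\to0$, we get $L\varphi\le C_0$. The positive
current $\sigma_R$ has trace $n+L\varphi$. So $0\le\sigma_R\le(n+C_0)\omega$ and
$L\varphi\in L^\infty$. By elliptic regularity $\varphi\in W^{2,p}$ for all
$p<\infty$.

(ii) \emph{We have $\varphi<w$ on $\{\rho<R/2\}$.} Let $m=2n+1$. On
$\{\rho\le R\}$ we have $R\le\delta_2\le3R$, and Lemma \ref{comp} gives
\[
L\delta_2^{-m}\ge m\Bigl(\frac{m+1}2-n\Bigr)\delta_2^{-m-2}\ge m(3R)^{-m-2}.
\]
Since $L\varphi\ge-n$, the function $\varphi+(3R)^{m+2}\delta_2^{-m}$ is
subharmonic on $\{\rho<R\}$. By the maximum principle,
$\varphi\le3^{m+2}R^2=aR^2/4$. On the other hand $\delta_1>R/2$ on
$\{\rho<R/2\}$, so that $w>aR^2/4$ there.

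(iii) \emph{Degeneracy.} At almost every point of $Y_0$ the function $\varphi$
has a second order Taylor expansion, given by its weak derivatives. Let $y$ be
such a point with $\varphi(y)<w(y)$, and suppose that $\sigma_R(y)>0$. Then
$\hat\omega+\ddb\varphi>0$ at $y$. Let $p(x)$ be the Taylor polynomial in
holomorphic coordinates $x$ centered at $y$, and put
\[
q(x)=p(x)-\varepsilon|x|^2+\tfrac12\varepsilon s^2,\qquad |x|\le s .
\]
Choose first $\varepsilon$ and then $s$ small. Then $q$ is $\hat\omega$-psh,
$q<w$, $q<\varphi$ near $|x|=s$, and $q(y)>\varphi(y)$. Replacing $\varphi$ by
$\max\{\varphi,q\}$ on this ball contradicts its maximality. Thus
$\sigma_R^n=0$ a.e. on $\{\varphi<w\}$, and (ii) finishes the proof.
\end{proof}

\section{CR Liouville Theorem for the Homogeneous Monge-Amp\`ere Equation}

In this section we show that a bounded degenerate $(1,1)$-form cannot be made
positive by adding $\ddb$ of a bounded function. We start by producing an $L^2$
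section. It is obtained on the complex manifold $Y(\beta)$, so that no
$\bar\partial$-theory on the leaf space is required.

\begin{lem}\label{sec}
Assume (\ref{star}). Let $\beta$ be admissible and suppose that $\tau=d\beta$ is
positive definite on $\xi$ everywhere. Then there are $c>0$ and a smooth basic
function $v\ge0$ with $0<\int_Mv\,d\mu<\infty$ such that
\[
\ddb\log v=-c\,\tau\quad\text{on }\{v>0\}.
\]
\end{lem}

\begin{proof}
Let $Y=Y(\beta)$ and choose $h$ with $h'(r)=\frac\pi2+\arctan r$. By (\ref{hr}),
$\omega+\ddb h(r)$ is a K\"ahler metric on $Y$. It is complete, because the
proper function $\rho+\log(1+r^2)$ has bounded gradient. Also by (\ref{hr}),
$e^r$ is strictly plurisubharmonic.

Let $d\nu=dr\wedge\theta\wedge\omega^n=dr\wedge\beta\wedge\omega^n$. If
$z^\alpha$ are local transverse holomorphic coordinates, then
$\Omega=\zeta\wedge dz^1\wedge\dots\wedge dz^n$ is closed, hence holomorphic. The
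form $d\nu$ is a constant multiple of
$\det(g_{\alpha\bar\gamma})\,\Omega\wedge\bar\Omega$. So the curvature of the
metric $d\nu$ on $K_Y^{-1}$ is the pseudohermitian Ricci form, which is
nonnegative.

We use the $L^2$ theorem of H\"ormander and Demailly \cite[Theorem 5.1]{de}. On a
complex manifold which admits a complete K\"ahler metric, consider a line bundle
with a possibly singular metric whose curvature dominates a positive continuous
form. Then every $\bar\partial$-closed square integrable form of type
$(\dim,1)$, with compact support and values in this bundle, is $\bar\partial$ of
a square integrable form. Take holomorphic coordinates $x$ centered at a point of
$Y$, and a cut-off function $\chi$ equal to $1$ near that point. For large $b$
the weight
\[
\Psi=be^r+(n+1)\chi\log|x|^2
\]
is strictly plurisubharmonic. Applying the theorem to
$(K_Y^{-1},e^{-\Psi}d\nu)$, we solve $\bar\partial u=\bar\partial\chi$ with
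$\int|u|^2e^{-\Psi}d\nu<\infty$. The pole forces $u$ to vanish at $x=0$. Hence
$F=\chi-u$ is a nonzero holomorphic function with
\begin{equation}\label{l2}
\int_Y|F|^2e^{-be^r}d\nu<\infty .
\end{equation}

The measure in (\ref{l2}) is $G$-invariant. Replacing $F$ by one of its nonzero
Fourier components, we may assume that $F$ transforms under a character of $G$.
Then $TF=icF$ for some $c\in\R$. The Cauchy-Riemann equations give
$\partial_rF=-iTF=cF$, so $F=e^{cr}s$ for a smooth function $s$ on $M$. The
function $v=|s|^2$ is basic. By (\ref{l2}) both $\int_Mv\,d\mu$ and
$\int_\R e^{2cr-be^r}dr$ are finite, and the latter forces $c>0$. Finally
$\log|F|^2=2cr+\log v$ is pluriharmonic where $v>0$, and $\ddb r=\tau/2$.
\end{proof}

\begin{thm}\label{liou}
Assume (\ref{star}). Let $\beta$ be admissible and $\tau=d\beta$. Let $f$ be a
bounded basic function, of class $W^{2,p}_{loc}$ for all $p<\infty$, and put
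$\sigma=\tau-\ddb f$. Suppose that for some constant $C$
\[
0\le\tau\le C\omega,\qquad 0\le\sigma\le C\omega,\qquad
\sigma^n=0\ \text{ a.e.}
\]
Then $\tau$ is not positive definite on all of $M$.
\end{thm}

\begin{proof}
Suppose it is, and take $c$ and $v$ from Lemma \ref{sec}. On $\{v>0\}$ put
$q=f+\frac1{2c}\log v$. Then $\ddb q=\frac12\tau-\sigma$. The basic form
\[
\Theta=\sum_{j=0}^{n-1}\bigl(\tfrac12\tau\bigr)^j\wedge\sigma^{n-1-j}
\]
is positive and bounded on $M$. It is closed, as one sees by mollifying $f$ on
the local leaf spaces. Since $\sigma^n=0$,
\begin{equation}\label{tel}
\bigl(\tfrac12\tau\bigr)^n=\ddb q\wedge\Theta\quad\text{on }\{v>0\}.
\end{equation}

Fix $\varepsilon>0$ and let $\chi(q)=(e^{2cq}-\varepsilon)_+$. Because
$e^{2cq}=e^{2cf}v$ and $f$ is bounded, $\eta_R^2\chi(q)$ is a Lipschitz function
with compact support in $\{v>0\}$. Moreover
$\chi^2/\chi'\le e^{2cf}v/(2c)$ where $\chi>0$. Multiply (\ref{tel}) by
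$\eta_R^2\chi(q)$, and use (\ref{stokes}) and the Cauchy-Schwarz inequality:
\begin{align*}
\int_M\eta_R^2\chi\,\theta\wedge\bigl(\tfrac12\tau\bigr)^n
&=-\int_M\eta_R^2\chi'\,\theta\wedge i\partial q\wedge\bar\partial q\wedge\Theta\\
&\quad-2\,\mathrm{Re}\int_M\eta_R\chi\,\theta\wedge
i\partial\eta_R\wedge\bar\partial q\wedge\Theta\\
&\le\int_{\{\chi>0\}}\frac{\chi^2}{\chi'}\,\theta\wedge
i\partial\eta_R\wedge\bar\partial\eta_R\wedge\Theta
\ \le\ \frac{C'}{R^2}\int_Mv\,d\mu .
\end{align*}
Let $R\to\infty$. Since $\tau>0$, we get $\chi(q)\equiv0$ for every
$\varepsilon>0$. This means $v\equiv0$, a contradiction.
\end{proof}

\section{Proof of CR Uniformization Theorem}

Both theorems rest on the following consequence of Proposition \ref{env} and
Theorem \ref{liou}. We no longer assume that $G$ is a torus.

\begin{prop}\label{key}
Let $M$ be complete and noncompact, with vanishing torsion and nonnegative
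bisectional curvature. Then there are a nonzero parallel $J$-invariant subbundle
$E\subset\xi$ and a smooth $1$-form $\beta$ such that $\beta(T)=1$ and
$\iota_Vd\beta=0$ for all $V\in E\oplus\R T$.
\end{prop}

\begin{proof}
If there is a closed $1$-form with value $1$ on $T$, take $E=\xi$. So suppose
there is none. By Lemma \ref{dich}, (\ref{star}) holds. By Cartan's formula a
closed $G$-invariant $1$-form has a constant value on $T$. Hence
\begin{equation}\label{zero}
\text{every closed $G$-invariant $1$-form vanishes on }T .
\end{equation}
The argument has four steps.

(i) \textbf{Step 1 : A limit solution.} Let $\varphi_j$ and $\sigma_j$ be given
by Proposition \ref{env} with $R=j$, and put
\[
\tau_j(t)=\omega+\ddb P_t\varphi_j=d\theta_j(t),\qquad
\theta_j(t)=\theta+\tfrac12d^cP_t\varphi_j .
\]
The forms $\theta_j(t)$ are admissible. By Lemma \ref{heat}, $\tau_j(t)\ge0$,
and $\Lambda\tau_j(t)=n+P_t(L\varphi_j)\le C(n)$. These uniformly bounded forms
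solve the linear system (\ref{lich}). By interior estimates on the local leaf
spaces, a subsequence converges in $C^\infty_{loc}(M\times(0,\infty))$ to a basic
solution $\tau(t)$ with $0\le\tau(t)\le C\omega$.

(ii) \textbf{Step 2 : The null space is parallel.} Choose $(x_1,t_1)$ where the
nullity of $\tau$ is largest. By (\ref{super}) and the scalar strong maximum
principle, the nullity is constant on $M\times(0,t_1]$. Let $Z$ be a smooth local
basic section of the null bundle in $T_{1,0}$, for $t<t_1$, and let $e_i$ be a
real orthonormal frame of $\xi$. Differentiating $\tau(Z,\cdot)=0$ and using
(\ref{lich}), we obtain
\[
0=(\partial_t-L)\bigl(\tau(Z,\bar Z)\bigr)
=Q(\tau)(Z,\bar Z)+\sum_i\tau(\nabla_{e_i}Z,\nabla_{e_i}\bar Z),
\]
where $\tau$ is regarded as a Hermitian form. All terms on the right are
nonnegative, so $\nabla_{e_i}Z$ is again null. Fix $t_0\in(0,t_1)$ and write
$\tau=\tau(t_0)$, $\tau_j=\tau_j(t_0)$. Then the null space $E\subset\xi$ of
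$\tau$ is parallel and $J$-invariant.

(iii) \textbf{Step 3 : A primitive of $\tau$.} By de Rham's theorem the exact
$2$-forms are a closed subspace of the Fr\'echet space of smooth $2$-forms on
$M$. By the open mapping theorem there are $1$-forms $\beta_j\to\beta$ in
$C^\infty_{loc}$ with $d\beta_j=\tau_j$ and $d\beta=\tau$. After averaging we may
assume that they are $G$-invariant. The form $\theta_j(t_0)-\beta_j$ is closed,
so $\beta_j(T)=1$ by (\ref{zero}). Hence $\beta(T)=1$ and $\beta$ is admissible.

(iv) \textbf{Step 4 : $E\ne0$.} Let
\[
f_j=P_{t_0}\varphi_j-\varphi_j=\int_0^{t_0}P_s(L\varphi_j)\,ds .
\]
The functions $f_j$ and the forms $\ddb f_j=\tau_j-\sigma_j$ are uniformly
bounded on $M$. So a subsequence of $f_j$ converges in $C^1_{loc}$, and weakly in
$W^{2,p}_{loc}$ for all $p<\infty$, to a bounded basic function $f$. The form
$\sigma=\tau-\ddb f$ is the weak limit of $\sigma_j$, and $0\le\sigma\le C\omega$.

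On a small ball in a local leaf space the $\tau_j$ have potentials which converge
smoothly. Hence the $\sigma_j$ have plurisubharmonic potentials which converge
uniformly. The Monge-Amp\`ere operator is continuous under uniform convergence
\cite{bt}, and on $W^{2,n}$ potentials it is the pointwise wedge product. Since
$\sigma_j^n=0$ on $\{\rho<j/2\}$, we get $\sigma^n=0$ a.e. By Theorem \ref{liou},
$\tau$ is degenerate somewhere. Thus $E\neq0$.
\end{proof}

\textbf{Proof of Theorem \ref{t1}:}

\begin{proof}
(ii) Take $E$ and $\beta$ from Proposition \ref{key}. The bisectional curvature
of a vector in $E$ and a vector in $E^\perp\cap\xi$ vanishes at every point,
since $E$ is parallel. Hence $E=\xi$ and $d\beta=0$. On the universal cover
$\beta=dt$, and Lemma \ref{dich}(i) applies.

(i) We may assume that $M$ is simply connected, and we use induction on the
dimension, starting from the line. If $M$ is compact, take $N=M$. Otherwise
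Proposition \ref{key} and Lemma \ref{split} in Appendix A give
$M\cong N_1\ltimes X_1$ with $\dim N_1<\dim M$. Both factors are complete and
simply connected, and they inherit the curvature condition. By induction
$N_1\cong N\ltimes X_2$ with $N$ compact or a line. Then
$M\cong N\ltimes(X_2\times X_1)$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{t1}(i) uses the curvature only through $Ric\ge0$ and
$R_{\alpha\bar\alpha\gamma\bar\gamma}\ge0$ for $\alpha\ne\gamma$ in unitary
frames. So the same splitting holds under nonnegative Ricci and orthogonal
bisectional curvature, with factors in that class.
\end{rem}

\textbf{Proof of Theorem \ref{t2}:}

\begin{proof}
Let $\beta$ be the closed form of Theorem \ref{t1}(ii), let $\Gamma=\pi_1(M)$,
and let $c:\Gamma\to\R$ be the period homomorphism of $\beta$.

(i) \textbf{Step 1 : The universal cover.} On the cover $M'$ corresponding to
$\ker c$ we have $\beta=dt$. By Lemma \ref{dich}(i), $M'\cong\R\ltimes X$, where
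$X$ is a complete noncompact K\"ahler manifold of positive bisectional curvature.
By Theorem A, $X$ is biholomorphic to $\C^n$. So $M'$ is simply connected, $c$ is
injective, and $\Gamma$ is abelian. Deck transformations commute with the Reeb
flow. They therefore have the form
\[
\gamma(t,x)=(t+c(\gamma),A_\gamma x),
\]
where $A_\gamma$ is a holomorphic isometry of $X$. Let $K$ be the closure of
$\{A_\gamma\}$ in the isometry group of $X$. It is an abelian Lie group of
holomorphic isometries.

(ii) \textbf{Step 2 : $K$ has a fixed point.} First, each $A_\gamma$ lies in a
compact subgroup of $K$. Otherwise it generates a closed infinite cyclic
subgroup, which acts properly and hence freely on $X$. The quotient is a complete
K\"ahler manifold of positive bisectional curvature with fundamental group $\Z$.
It is noncompact by Myers' theorem, and this contradicts Theorem A. It follows
that the elements of finite order are dense in $K$.

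Next, the fixed set $\Fix(H)$ of a finite subgroup $H\subset K$ is nonempty and
connected. We prove this by induction on $|H|$. Let $H'\subset H$ have prime
index $p$. Then $\Fix(H')$ is a closed connected totally geodesic complex
submanifold of $X\cong\C^n$. Either it is a point, or it is complete and
noncompact with positive bisectional curvature. By Theorem A it is contractible.
By Smith's theorem \cite[Chapter III]{br}, the fixed set of $H/H'\cong\Z_p$ on a
contractible manifold is $\Z_p$-acyclic, and so it is nonempty and connected.

Now choose a finite subgroup $H$ with $\dim\Fix(H)$ minimal. If $k\in K$ has
finite order, then $\Fix(\langle H,k\rangle)$ is a closed submanifold of
$\Fix(H)$ of the same dimension, so the two are equal. By density, $K$ fixes
$\Fix(H)$ pointwise.

(iii) \textbf{Step 3 : The normal form.} Identify $X$ with $\C^n$ so that $K$
fixes $0$. Then $K$ is compact. The group $\Gamma$ acts properly discontinuously
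by translations on the orbit $\R\times\{0\}$. Hence $c(\Gamma)=\{0\}$ or
$c(\Gamma)=\ell\Z$ with $\ell>0$.

Write $\theta=dt+\alpha$. The form $\alpha$ on $\C^n$ is $K$-invariant. Solve
$dd^c\psi=d\alpha$ on $\C^n$ and average $\psi$ over $K$. Then
$\alpha-d^c\psi=dh$, and $h$ is $K$-invariant because $dh$ is and $K$ fixes $0$.
Replacing $t$ by $t+h$ does not change the formula for the deck transformations,
and now $\theta=dt+d^c\psi$. The function $w=t+i\psi$ satisfies
$dw=\theta+2i\partial\psi$, so it is a CR function. Thus $(z,w)$ is an
isomorphism from $M'$ onto $\mathbf{H}_\psi$, and $M$ is as in (i) or (ii) of the
theorem.

In case (ii), $M$ is the mapping torus of an orientation preserving
diffeomorphism of $\R^{2n}$. Such a diffeomorphism is isotopic to the identity,
so $M$ is diffeomorphic to $\R^{2n}\times S^1$.
\end{proof}

\appendix

\section{{}}

Here we prove the splitting used in Theorem \ref{t1}(i). The method is that of
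Wu's proof \cite{wu} of the de Rham decomposition theorem. A related local
decomposition in the compact Sasakian case is used in \cite{hs2}.

We need the Cartan-Ambrose-Hicks theorem \cite{hi}. Let $M_1$ and $M$ be simply
connected manifolds with geodesically complete connections, and let $I$ be a
linear isomorphism between tangent spaces at base points. Suppose that, along
every pair of broken geodesics corresponding under $I$, the parallel transport of
$I$ identifies the curvature tensors and the torsion tensors. Then $I$ is the
differential of a connection preserving diffeomorphism $M_1\to M$.

\begin{lem}\label{split}
Let $M$ be complete and simply connected with vanishing torsion, and let $E$ and
$\beta$ be as in the conclusion of Proposition \ref{key}. Then
$M\cong N\ltimes X$. Here $X$ is a complete simply connected K\"ahler manifold
with $\dim_\R X=\mathrm{rank}\,E$, and $N$ is a complete simply connected
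Sasakian manifold or the line.
\end{lem}

\begin{proof}
Let $F=E^\perp\cap\xi$. The torsion tensor of $\nabla$ takes values in $\R T$.
Hence the parallel distributions $E\oplus\R T$ and $F\oplus\R T$ are integrable,
and their leaves are complete, autoparallel and Sasakian (or one-dimensional).
Let $P$ and $N$ be the universal covers of the respective leaves through a point
$o$. The pull-back of $\beta$ to $P$ is closed, hence exact. So
$P\cong\R\ltimes X$ by Lemma \ref{dich}(i), with $X$ complete and simply
connected.

Let $M_1=N\ltimes X$. It is complete, because it projects to $X$ by a Riemannian
submersion and its metric is comparable with the product metric over each compact
subset of $X$. It has parallel subbundles $E$ and $F$ of its own, coming from $X$
and $N$. Let $(y_0,x_0)$ be the base point. The leaf of $F\oplus\R T$ through it
is $N\times\{x_0\}$. The leaf of $E\oplus\R T$ is covered by $P$, through
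$(s,x)\mapsto(\exp(sT)y_0,x)$. These identifications give an isomorphism $I$ from
the tangent space of $M_1$ at the base point to $T_oM$, preserving $J$, $\theta$
and $g$. The Tanaka-Webster connections of $M$ and $M_1$ are geodesically
complete, since they preserve complete metrics.

On either manifold the local leaf spaces of $T$ are K\"ahler products. So the
curvature splits as $R=R_E+R_F$, where $R_E$ is parallel along $F$ and $R_F$ is
parallel along $E\oplus\R T$. Consider the bundle of unitary frames adapted to
$E\oplus F\oplus\R T$, with its standard horizontal vector fields $B(v)$. These
fields are complete. Write $v=v'+v''$, with $v'$ in the $(E\oplus\R T)$-factor
and $v''$ in the $F$-factor. Both curvature and torsion vanish on a pair
$(v',w'')$. Hence $[B(v'),B(w'')]=0$ for all $v$ and $w$.

Parallel transport of an initial frame $u_0$ along a broken geodesic is a
composition of flows of fields $B(v_1),\dots,B(v_l)$. Let $\Phi'$ and $\Phi''$ be
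the corresponding compositions for the $B(v_i')$ and for the $B(v_i'')$. By the
commutation relation, the final frame is
\[
u=\Phi''\Phi'u_0=\Phi'\Phi''u_0 .
\]
The components of $R_E$ in $u$ therefore equal those in $\Phi'u_0$, and these are
determined by a broken geodesic in $P$. Likewise the components of $R_F$ in $u$
equal those in $\Phi''u_0$, which are determined by a broken geodesic in $N$. So
the curvature has the same components for $M_1$ and for $M$. The torsion tensor
$\omega\otimes T$ has constant components. The Cartan-Ambrose-Hicks theorem now
gives a connection preserving diffeomorphism $M_1\to M$ with differential $I$. It
preserves $J$ and $\theta$, because these tensors are parallel.
\end{proof}

\begin{thebibliography}{CHLW}

\bibitem[BT]{bt} E. Bedford and B. A. Taylor, The Dirichlet problem for a complex
Monge-Amp\`ere equation, Invent. Math. 37 (1976), 1--44.

\bibitem[BD]{bd} R. Berman and J.-P. Demailly, Regularity of plurisubharmonic
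upper envelopes in big cohomology classes, Progr. Math. 296, Birkh\"auser, 2012,
39--66.

\bibitem[BK]{bk} Z. B\l ocki and S. Ko\l odziej, On regularization of
plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007),
2089--2093.

\bibitem[BG]{bg} C. P. Boyer and K. Galicki, Sasakian Geometry, Oxford Univ.
Press, 2008.

\bibitem[Br]{br} G. E. Bredon, Introduction to Compact Transformation Groups,
Academic Press, 1972.

\bibitem[Ca]{cao} H.-D. Cao, Existence of gradient K\"ahler-Ricci solitons, in
Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 1--16.

\bibitem[CF]{cf} S.-C. Chang and Y.-W. Fan, An optimal gap theorem in a complete
strictly pseudoconvex CR $(2n+1)$-manifold, arXiv preprint, 2015.

\bibitem[CHLL]{chll} S.-C. Chang, Y. Han, N. Li and C. Lin, Existence of
nonconstant CR-holomorphic functions of polynomial growth in Sasakian manifolds,
arXiv:1909.06513.

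\bibitem[CHL]{chl} S.-C. Chang, Y. Han and C. Lin, On the sharp dimension
estimate of CR holomorphic functions in Sasakian manifolds, arXiv:1801.07428.

\bibitem[CHLW]{chlw} S.-C. Chang, Y. Han, C. Lin and C.-T. Wu, On the Sasakian
structure of manifolds with nonnegative transverse bisectional curvature,
arXiv:2601.10017.

\bibitem[CTZ]{ctz} S.-C. Chang, J. Tie and J. Zhou, Complete gradient steady
Sasaki-Ricci solitons, arXiv:2611.35464.

\bibitem[CT]{ct} A. Chau and L.-F. Tam, On the complex structure of K\"ahler
manifolds with nonnegative curvature, J. Differential Geom. 73 (2006), 491--530.

\bibitem[DPS]{dps} V. Datar, V. P. Pingali and H. Seshadri, Uniformisation of
complete K\"ahler surfaces with positive sectional curvature, arXiv:2604.11220.

\bibitem[De]{de} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
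vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982),
457--511.

\bibitem[Ha]{h} R. S. Hamilton, Four-manifolds with positive curvature operator,
J. Differential Geom. 24 (1986), 153--179.

\bibitem[HS1]{hs1} W. He and S. Sun, Frankel conjecture and Sasaki geometry,
arXiv:1202.2589.

\bibitem[HS2]{hs2} W. He and S. Sun, The generalized Frankel conjecture in Sasaki
geometry, arXiv:1209.4026.

\bibitem[Hi]{hi} N. Hicks, A theorem on affine connexions, Illinois J. Math. 3
(1959), 242--254.

\bibitem[LT]{lt} M.-C. Lee and L.-F. Tam, Chern-Ricci flows on noncompact complex
manifolds, J. Differential Geom. 115 (2020), 529--564.

\bibitem[Li]{liu} G. Liu, On Yau's uniformization conjecture, Camb. J. Math. 7
(2019), 33--70.

\bibitem[MSY]{msy} N. Mok, Y.-T. Siu and S.-T. Yau, The Poincar\'e-Lelong
equation on complete K\"ahler manifolds, Compositio Math. 44 (1981), 183--218.

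\bibitem[N]{n} L. Ni, An optimal gap theorem, Invent. Math. 189 (2012), 737--761.

\bibitem[NT1]{nt1} L. Ni and L.-F. Tam, Liouville properties of plurisubharmonic
functions, arXiv:math/0212364.

\bibitem[NT2]{nt2} L. Ni and L.-F. Tam, Plurisubharmonic functions and the
structure of complete K\"ahler manifolds with nonnegative curvature, J.
Differential Geom. 64 (2003), 457--524.

\bibitem[O]{oai} OpenAI, Uniformization of complete K\"ahler manifolds with
positive bisectional curvature, preprint, September 23, 2026,
github.com/openai/math.

\bibitem[W]{wu} H. Wu, On the de Rham decomposition theorem, Illinois J. Math. 8
(1964), 291--311.

\bibitem[Y]{y} S.-T. Yau, Survey on partial differential equations in
differential geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982,
3--71.

\end{thebibliography}

\end{document}
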